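\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{[\![#1]\!]}

\title{Market completion by vanilla options\\ in multi-factor volatility models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stock and $d-1$ volatility factors follow a locally elliptic diffusion. We ask whether $d-1$ vanilla options complete the market. Davis and Ob\l\'oj answered this question for $d=2$ and left the higher-dimensional case open. In their analytic setting we show, for every $d$, that almost every choice of $d-1$ strikes and maturities completes the market if an explicit rank condition holds at one point. The condition says that the Taylor coefficients of the implied volatility at expiry detect all the factors. It is also necessary in affine models. For $d\le3$ it holds as soon as no factor is redundant. For every $d\ge4$ this is false: we construct a model whose factors can all be read off the path of the stock, and whose market remains incomplete when all European options are traded. Multi-factor Heston and Bergomi models are classified.
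\end{abstract}

\section{Introduction}

This paper uses short-maturity asymptotics for a purpose other than approximating prices. We use them to decide whether a stochastic volatility market can be \emph{completed} by trading finitely many vanilla options. The rule of thumb is that a model with $d$ sources of risk requires $d$ traded assets, here the stock and $d-1$ options. We give a checkable condition under which the rule is correct, and we determine the dimension from which it can fail.

The case of one volatility factor, $d=2$, is well understood. Romano and Touzi (1997) showed that one Call completes the market under structural conditions on the coefficients. Building on Davis (2004), Davis and Ob\l\'oj (2008) proved that, when the pricing functions are real analytic, completeness is equivalent to the invertibility of their Jacobian matrix at one point. They deduced that for $d=2$ any non-affine payoff completes the market (their Proposition 5.1). Schwarz (2017) treated two-dimensional models that are analytic in time only, and Alziary and Tak\'a\v c (2018) treated the Heston model under restrictions that include the Feller condition. Results in arbitrary dimension come from equilibrium theory: see Anderson and Raimondo (2008), Hugonnier, Malamud and Trubowitz (2012), Riedel and Herzberg (2013), and Kramkov and Predoiu (2014). They rest on a non-degeneracy of the payoffs as functions of the state, whereas the Jacobian matrix of any number of payoffs written on one stock has rank at most one.

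Davis and Ob\l\'oj close their paper with two main open questions. The first is to find the analogue of their Proposition 5.1 in higher dimension, and to our knowledge it has remained open. Our aim is to answer it. Let $x$ be the log-price, $y\in\R^{d-1}$ the factors, $z=(x,y)$, and $\A$ the generator. The functions
\[
 c_n(t,z;\xi):=e^{-\xi x}(\p_t+\A)^n e^{\xi x},\qquad n\ge1,
\]
are polynomials in $\xi$, computed from the coefficients by differentiation. We say that the \emph{rank condition} holds at $(t,z)$ if
\begin{equation}\label{rank}
 \operatorname{span}\{\nabla_y c_n(t,z;\xi)\mid n\ge1,\ \xi\in\R\}=\R^{d-1}.
\end{equation}
It is a relative of the observability condition of Hermann and Krener (1977). We prove the following.
\begin{itemize}
\item In the analytic setting, \eqref{rank} at one point implies that the stock and $d-1$ Puts complete the market, for all strikes and maturities outside a closed null set (Theorem \ref{main}). With no analyticity, \eqref{rank} almost everywhere implies that any dense family of Puts completes it (Theorem \ref{roll}).
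\item In affine models the condition is also necessary (Lemma \ref{affine}). We obtain necessary and sufficient conditions on the parameters of multi-factor Heston and Bergomi models, with no Feller condition (Corollary \ref{models}).
\item If $d\le3$ and no factor is redundant, then \eqref{rank} holds at some point (Theorem \ref{three}). For every $d\ge4$ there is an analytic model with no redundant factor, in which the stock generates the whole filtration and no family of European options completes the market (Theorem \ref{four}).
\end{itemize}
The last phenomenon is an equity counterpart of unspanned stochastic volatility in bond markets. Our example borrows from that literature the idea of an algebraic relation between solutions of Riccati equations; see Collin-Dufresne and Goldstein (2002) and Filipovi\'c, Larsson and Statti (2019).

Our starting point is the exact Taylor formula for the implied volatility of Pagliarani and Pascucci (2017), which builds on Lorig, Pagliarani and Pascucci (2017). They expand the price to all orders around a Black--Scholes price with frozen coefficients. Two features of their method are essential here: only \emph{local} ellipticity is needed, and the expansion holds on a whole \emph{parabolic} region $|k-x|\le\lambda\sqrt{T-t}$ of log-strikes $k$ and maturities $T$. They differentiate with respect to $(T,k)$, while we need derivatives with respect to the factors. Let $P$ be the Put price and let $h\ne0$ be a direction in $\R^{d-1}$. We show that \eqref{rank} yields an integer $\ell$ and a non-zero polynomial $R$ such that
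\begin{equation}\label{limit}
 \lim_{\tau\to0^+}\tau^{-\ell/2}\,h\cdot\nabla_yP\big(t,z;t+\tau,x+\zeta\sqrt\tau\big)=R(\zeta)\,e^{-\zeta^2/(2v(t,z))},\qquad\zeta\in\R,
\end{equation}
where $v$ is the spot variance. Letting $\zeta$ and $\tau$ vary, we find that every strike $k\ne x$ close to $x$ detects the direction $h$ at some maturity. Limits along $k=x$ would not give this. Analyticity then carries the information to long maturities and to the whole state space. No analyticity in the strike is needed.

We do not claim that \eqref{rank} is necessary in every non-affine model, nor that every choice of distinct Puts works. The second question of Davis and Ob\l\'oj, on models with jumps, is not considered.

Section \ref{s2} contains the assumptions and the examples. In Section \ref{s3} we construct the expansion, and in Section \ref{s4} we estimate its error and prove \eqref{limit}. Section \ref{s5} contains the completeness theorems, and Section \ref{s6} the results for $d\le3$ and $d\ge4$. The Appendix verifies the analyticity assumption in the examples.

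\section{Local diffusions and complete markets}\label{s2}

We fix $d\ge2$ and $T_0\in\,]0,\infty]$. The state process is $Z=(X,Y)$, with values in $\R\times\R^{d-1}$, and the stock price is $S=e^X$. Rates and dividends are zero. The risk-neutral generator is
\[
 \A=\frac12\sum_{i,j=1}^d a_{ij}(t,z)\p_{z_iz_j}+\sum_{i=1}^d\mu_i(t,z)\p_{z_i},\qquad v:=a_{11},\qquad \mu_1=-\frac v2 .
\]
We write $\Lc=\p_t+\A$ and $\Gamma(f,g)=\sum_{i,j}a_{ij}\p_{z_i}f\,\p_{z_j}g$. For $h\in\R^{d-1}$ we put $\p_h=h\cdot\nabla_y$. The next two assumptions are in force throughout.

\begin{assumption}\label{A1}
The martingale problem for $\A$, with continuous paths in a Borel set $E\subseteq\R^d$, is well posed. Its solutions form a strong Markov family, with expectations $E_{t,z}$.
\end{assumption}

\begin{assumption}\label{A2}
There is a domain $D\subseteq E$ such that the coefficients are $C^\infty$ and $a$ is positive definite on $[0,T_0[\,\times D$. For every starting point in $D$, the set of times at which $Z\notin D$ is almost surely Lebesgue-null.
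\end{assumption}

Thus $Z$ may reach $\p D$, where the generator may degenerate. We denote by $I$ the projection of $D$ on the $x$-axis. A \emph{European option} is a claim $f(X_T)$ with $f$ bounded and Borel and $T<T_0$. Its pricing function is $u(t,z)=E_{t,z}[f(X_T)]$. The Put price is
\[
 P(t,z;T,k)=E_{t,z}\big[(e^k-S_T)^+\big].
\]
If $S$ is a true martingale, Puts can be replaced with Calls everywhere by parity. The third assumption is of the kind used by Davis and Ob\l\'oj (2008), and we mention it whenever it is needed.

\begin{assumption}\label{A3}
The coefficients are real analytic on $]0,T_0[\,\times D$. For each $k\in I$, the function $(t,z,T)\mapsto P(t,z;T,k)$ is real analytic for $0<t<T<T_0$ and $z\in D$.
\end{assumption}

We fix a starting point in $D$ at time $0$ and a horizon $T_*\in\,]0,T_0[$. We let $(\F_t)$ be the augmented filtration of $Z$.

\begin{definition}
A family of European options \emph{completes the market} if the following holds. The finite sums of square integrable stochastic integrals on $[0,T_*]$, with respect to $S$ and to the prices of these options, are dense among the centered elements of $L^2(\F_{T_*})$.
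\end{definition}

For a finite family this means that every square integrable claim is replicated exactly by a vector stochastic integral. The next lemma is a local version of Theorem 3.2 in Davis and Ob\l\'oj (2008). We prove it in Subsection \ref{s23}.

\begin{lemma}\label{crit}
(i) The pricing function of a European option is $C^\infty$ and solves $\Lc u=0$ on $]0,T[\,\times D$. For fixed $(t,z)$, the gradient $\nabla_zP(t,z;T,k)$ is continuous in $(T,k)$ for $T>t$.

(ii) A countable family of European options completes the market if, for almost every $(t,z)\in\,]0,T_*[\,\times D$, the gradients $\nabla_yu(t,z)$ of the options with $T>t$ span $\R^{d-1}$.

(iii) If there is $h\neq0$ such that $\p_hu\equiv0$ for all European options, then no family of them completes the market.
\end{lemma}

\subsection{Multi-factor Heston models}\label{s21}

Following Christoffersen, Heston and Jacobs (2009), let $v=y_1+\dots+y_{d-1}$ and
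\[
 dX_t=-\frac{v(Y_t)}2\,dt+\sum_j\sqrt{Y^j_t}\,dW^j_t,\qquad
 dY^j_t=(\alpha_j-\kappa_jY^j_t)\,dt+\nu_j\sqrt{Y^j_t}\,dB^j_t .
\]
The Brownian pairs $(W^j,B^j)$ are independent, with correlations $\rho_j\in\,]-1,1[$. We take $\alpha_j,\nu_j>0$ and $\kappa_j\in\R$. Assumptions \ref{A1} and \ref{A2} hold with $E=\R\times[0,\infty[^{d-1}$ and $D$ its interior. From now on
\[
 q=q(\xi):=\frac{\xi^2-\xi}2 .
\]
For $0\le\operatorname{Re}\xi<1$ and $\tau=T-t$ one has
\begin{equation}\label{aff}
 E_{t,z}\big[e^{\xi X_T}\big]=\Phi(\tau,z;\xi):=\exp\big(\xi x+\varphi(\tau,\xi)+\psi(\tau,\xi)\cdot y\big).
\end{equation}
Here $\varphi=\sum_j\alpha_j\int_0^\tau\psi_j$ and
\begin{equation}\label{ric}
 \p_\tau\psi_j=q-\beta_j\psi_j+\frac{\nu_j^2}2\psi_j^2,\qquad\psi_j(0,\xi)=0,\qquad\beta_j:=\kappa_j-\rho_j\nu_j\xi .
\end{equation}
With $\Delta_j=(\beta_j^2-2\nu_j^2q)^{1/2}$, the solution is
\begin{equation}\label{psi}
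 \psi_j=\frac{2q\,(1-e^{-\Delta_j\tau})}{\Delta_j+\beta_j+(\Delta_j-\beta_j)e^{-\Delta_j\tau}} .
\end{equation}

\subsection{Multi-factor Bergomi models}\label{s22}

Let $v=v_0(t)\exp(y_1+\dots+y_{d-1})$, with $v_0$ smooth and positive, and
\[
 dX_t=-\frac{v(t,Y_t)}2\,dt+\sqrt{v(t,Y_t)}\,dW_t,\qquad dY^j_t=-\kappa_jY^j_t\,dt+\nu_j\,dB^j_t .
\]
We take $\kappa_j,\nu_j>0$ and a positive definite correlation matrix for $(W,B^1,\dots,B^{d-1})$; see Bergomi (2016). Assumptions \ref{A1} and \ref{A2} hold with $E=D=\R^d$.

The following result is proved in the Appendix, where a more general criterion is given.

\begin{proposition}\label{anal}
Assumption \ref{A3} holds in the multi-factor Heston models, and in the multi-factor Bergomi models with constant $v_0$.
\end{proposition}

\subsection{Proof of Lemma \ref{crit}}\label{s23}

Let $\theta$ be the exit time of $(s,Z_s)$ from a cylinder whose closure lies in $]0,T[\,\times D$. The strong Markov property gives $u(t,z)=E_{t,z}[u(\theta,Z_\theta)]$. For continuous boundary data, such an expectation is the classical solution of the Dirichlet problem for $\Lc$. By interior estimates and a monotone class argument, it is still a smooth solution inside the cylinder for bounded Borel data. The function $P$ is locally bounded and continuous in $(T,k)$, so interior estimates also give the continuity of its gradient. This proves (i).

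Let $M$ be the local martingale part of $Z$. By well-posedness, every square integrable martingale starting from zero has the form $N=\int H\cdot dM$ (Jacod and Shiryaev (2003), Theorem III.4.29). The set $\{(t,\omega)\mid Z_t\in D\}$ is covered by countably many stochastic intervals on which $Z$ stays in a compact subset of $D$. We apply It\^o's formula on these intervals and use Assumption \ref{A2}. This gives
\begin{equation}\label{brk}
 d\langle N,S\rangle_t=S_t\,(aH)_1\,dt,\qquad d\langle N,u(\cdot,Z)\rangle_t=(aH)\cdot\nabla_zu\,dt\quad(t<T).
\end{equation}
On the same intervals, Krylov's estimate (Krylov (1980), Chapter 2) shows that $(t,Z_t)$ spends no time in a Lebesgue-null set. Under the hypothesis of (ii), if all the brackets in \eqref{brk} vanish on $[0,T_*]$, then $aH=0$ almost everywhere and $N=0$ on $[0,T_*]$. This proves (ii).

For (iii), put $\bar h=(0,h)$ and $H=\mathbf 1_D\,a^{-1}\bar h/(\bar h\cdot a^{-1}\bar h)^{1/2}$. Then $N$ is a Brownian motion and all the brackets in \eqref{brk} vanish. \qed

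\section{Analytical approximations of prices}\label{s3}

\subsection{Moment expansion and invisible directions}

The polynomials $c_n=e^{-\xi x}\Lc^ne^{\xi x}$ satisfy
\begin{equation}\label{cn}
 c_0=1,\qquad c_{n+1}=\Lc c_n+\xi\,\Gamma(x,c_n)+qv\,c_n .
\end{equation}
In particular
\begin{equation}\label{c12}
 c_1=qv,\qquad c_2=q\big(\Lc v+\xi\,\Gamma(x,v)+qv^2\big),\qquad \p_\xi c_n\big|_{\xi=0}=\Lc^nx=-\tfrac12\Lc^{n-1}v\quad(n\ge1).
\end{equation}

\begin{definition}
A direction $h\in\R^{d-1}$ is \emph{invisible} at $(t,z)$ if $\p_hc_n(t,z;\cdot)\equiv0$ for every $n$.
\end{definition}

The rank condition \eqref{rank} says that only $h=0$ is invisible. We call a time-homogeneous model \emph{affine} if \eqref{aff} holds with $(\varphi,\psi)$ solving the Riccati equations that express $\p_\tau\Phi=\A\Phi$.

\begin{lemma}\label{affine}
In an affine model, $h$ is invisible at a point if and only if $h\cdot\psi\equiv0$. If the rank condition fails at one point, then no family of European options completes the market.
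\end{lemma}

\begin{proof}
The functions $\varphi$ and $\psi$ solve polynomial differential equations, so they are analytic in $\tau$ on $[0,\infty[$. Since $\p_\tau\Phi=\A\Phi$, the Taylor series of $e^{-\xi x}\Phi$ at $\tau=0$ is $\sum_n\tau^nc_n/n!$. The first claim now follows from $\p_h\Phi=(h\cdot\psi)\Phi$. If $h\cdot\psi\equiv0$, the law of $X_T$ does not change when $y$ moves in the direction $h$, and Lemma \ref{crit}(iii) applies.
\end{proof}

\subsection{Price expansion}

Let $\Pi(\omega,x,k)$ be the Black--Scholes Put price with total variance $\omega$. Let $g_\omega$ be the centered Gaussian density with variance $\omega$. Then
\begin{equation}\label{bs}
 \p_\omega\Pi=q(\p_x)\Pi=\frac{e^k}2\,g_\omega\Big(x-k-\frac\omega2\Big),\qquad |\p_x^j\Pi|\le C_j\,\omega^{-(j-1)^+/2},
\end{equation}
where the bound holds for $\omega,x,k$ in bounded sets. For a polynomial $G=\sum_jG_j(\tau,t,z)\xi^j$ with smooth coefficients, we define
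\[
 \br G:=\sum_jG_j(\tau,t,z)\,(\p_x^j\Pi)\big(\tau v(t,z),x,k\big).
\]
Both $\Pi(\omega,x,k)$ and $e^{\xi x+q\omega}$ solve the first equation in \eqref{bs}. Hence the derivatives of $\br G$ obey the same rules as those of $e^{\xi x+\tau qv}G$. This gives
\begin{equation}\label{rules}
 \p_h\br G=\br{\p_hG+\tau q(\p_hv)G},\qquad (\Lc-\p_\tau)\br G=\br{\Mc G},
\end{equation}
where
\[
 \Mc G=-\p_\tau G+\Lc G+\xi\Gamma(x,G)+\tau q\Gamma(v,G)
 +\Big(\tau q\big(\Lc v+\xi\Gamma(x,v)\big)+\frac{\tau^2q^2}2\Gamma(v,v)\Big)G .
\]
The formal series $\sum_n\tau^nb_n(t,z;\xi)$, with $b_0=1$, is annihilated by $\Mc$ if and only if
\begin{equation}\label{bn}
 (n+1)b_{n+1}=\Lc b_n+\xi\Gamma(x,b_n)+q\Gamma(v,b_{n-1})+q\big(\Lc v+\xi\Gamma(x,v)\big)b_{n-1}+\frac{q^2}2\Gamma(v,v)b_{n-2},
\end{equation}
with $b_{-1}=b_{-2}=0$. We take \eqref{bn} as the definition of the $b_n$. Then $b_1=0$ and, by induction,
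\begin{equation}\label{deg}
 \deg b_n\le\frac{3n}2,\qquad q\text{ divides }b_n\text{ for }n\ge1 .
\end{equation}
The equation $\p_\tau F=\Lc F$ with $F|_{\tau=0}=e^{\xi x}$ has only one formal power series solution. Therefore
\begin{equation}\label{formal}
 \sum_{n\ge0}\frac{\tau^n}{n!}\,c_n=e^{\tau qv}\sum_{n\ge0}\tau^nb_n
\end{equation}
as formal series in $\tau$.

\begin{definition}
The \emph{$N$-th order approximation} of the Put price is
\[
 P_N(t,z;T,k):=\br{\textstyle\sum_{n=0}^N\tau^nb_n}\Big|_{\tau=T-t}.
\]
\end{definition}

\section{Error estimates for prices and factor sensitivities}\label{s4}

In this section we fix $(t,z)\in\,]0,T_0[\,\times D$. Assumption \ref{A3} is not used.

\begin{theorem}\label{exp}
Let $h\in\R^{d-1}$.

(i) If $h$ is invisible at $(t,z)$, then $\p_hP(t,z;t+\tau,k)=O(\tau^m)$ as $\tau\to0^+$ for every $m$, uniformly for $|k-x|\le1$.

(ii) Otherwise there are an integer $\ell\ge1$ and a non-zero polynomial $R$ such that \eqref{limit} holds, locally uniformly in $\zeta$.
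\end{theorem}

The proof rests on the following estimate.

\begin{lemma}\label{err}
For every $N\ge1$ there is $C$ such that, for small $\tau>0$ and $|k-x|\le1$,
\[
 |P-P_N|(t,z;t+\tau,k)+\sqrt\tau\,|\nabla_z(P-P_N)|(t,z;t+\tau,k)\le C\tau^{(N+3)/4}.
\]
\end{lemma}

\begin{proof}
Put $T=t+\tau$ and choose $r>0$ with $\overline{B(z,2r)}\subset D$. We work on the cylinder $[t,T[\,\times\overline{B(z,2r)}$, with running time $s$. There $v$ lies between two positive constants.

\emph{Step 1.} By \eqref{bs} and \eqref{deg}, the $n$-th term of $P_N$ is $O((T-s)^{(n+2)/4})$ for $n\ge1$. So $P_N$ is bounded and extends continuously to $s=T$, where it equals the payoff. By \eqref{bn} and \eqref{deg},
\[
 \Mc\sum_{n\le N}\tau^nb_n=\sum_{m=N}^{N+2}\tau^mr_m,\qquad\deg r_m\le\frac{3(m+1)}2 .
\]
Hence \eqref{rules} and \eqref{bs} give $|\Lc P_N|\le C\tau^{(N-1)/4}$ on the cylinder.

\emph{Step 2.} Start $Z$ from $(s,z')\in[t,T[\,\times B(z,r)$. Let $\theta$ be the minimum of $T$ and the exit time from $B(z,2r)$. The strong Markov property for $P$ and It\^o's formula for $P_N$ give
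\[
 (P-P_N)(s,z')=E_{s,z'}\big[(P-P_N)(\theta,Z_\theta)\mathbf 1_{\{\theta<T\}}\big]+E_{s,z'}\Big[\int_s^\theta\Lc P_N(s',Z_{s'})\,ds'\Big].
\]
The coefficients are bounded on the cylinder. By the exponential martingale inequality, $\{\theta<T\}$ has probability at most $Ce^{-1/(C\tau)}$. Thus $|P-P_N|\le C\tau^{(N+3)/4}$ on $[t,T[\,\times B(z,r)$.

\emph{Step 3.} We have $\Lc(P-P_N)=-\Lc P_N$. We apply the interior gradient estimate on $[t,t+\tau/2]\times B(z,\sqrt\tau)$. It follows by scaling from the interior $W^{1,2}_p$ estimate with $p>d+2$; see Krylov (2008). We obtain
\[
 \sqrt\tau\,|\nabla_z(P-P_N)(t,z)|\le C\big(\sup|P-P_N|+\tau\sup|\Lc P_N|\big)\le C\tau^{(N+3)/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
For $n\ge1$ set $\delta_n=\p_hb_n+q(\p_hv)b_{n-1}$, evaluated at $(t,z)$. Differentiating \eqref{formal} gives
\[
 \sum_{n\ge1}\frac{\tau^n}{n!}\,\p_hc_n=e^{\tau qv}\sum_{n\ge1}\tau^n\delta_n .
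\]
So $h$ is invisible if and only if all the $\delta_n$ vanish. By \eqref{rules},
\[
 \p_hP_N=\br{\textstyle\sum_{n=1}^N\tau^n\delta_n}+\br{\tau^{N+1}q(\p_hv)b_N},
\]
and the last term is $O(\tau^{(N+2)/4})$ by \eqref{bs} and \eqref{deg}. Lemma \ref{err} then yields
\begin{equation}\label{dP}
 \p_hP(t,z;t+\tau,k)=\br{\textstyle\sum_{n=1}^N\tau^n\delta_n}+O(\tau^{(N+1)/4}).
\end{equation}
This proves (i).

By \eqref{deg} we can write $\delta_n=q\sum_j\delta_{n,j}\xi^j$ with $0\le j\le(3n-3)/2$. For these indices $2n-j-1\ge(n+1)/2$. If $h$ is not invisible, we may therefore define
\[
 \ell:=\min\{2n-j-1\mid\delta_{n,j}\ne0\}\ge1,
\]
and the minimum is attained only for $n<2\ell$. For $k=x+\zeta\sqrt\tau$, formula \eqref{bs} gives
\[
 \br{\tau^nq\xi^j}=\frac{e^k}2\,\tau^{(2n-j-1)/2}\,g_v^{(j)}\Big(-\zeta-\frac{v\sqrt\tau}2\Big).
\]
Taking $N=2\ell$ in \eqref{dP}, we find that the limit in \eqref{limit} exists and equals
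\[
 \frac{e^x}2\sum_{2n-j-1=\ell}\delta_{n,j}\,g_v^{(j)}(-\zeta).
\]
The values of $j$ in this sum are distinct, and $g_v^{(j)}/g_v$ is a polynomial of degree exactly $j$. So the sum is a non-zero polynomial times $g_v(\zeta)$.
\end{proof}

\begin{remark}
Let $\sigma$ be the implied volatility, so that $P=\Pi(\tau\sigma^2,x,k)$. By Lemma \ref{err} with $N=1$, $\sigma\to\sqrt v$ in every parabolic region. Dividing by the Vega, we get in case (ii)
\[
 \tau^{-(\ell-1)/2}\,\p_h\sigma\big(t,z;t+\tau,x+\zeta\sqrt\tau\big)\longrightarrow\sqrt{2\pi}\,e^{-x}R(\zeta).
\]
In case (i), $\p_h\sigma$ vanishes to infinite order. Hence the rank condition says exactly that every infinitesimal move of the factors changes the parabolic Taylor expansion of the implied volatility.
\end{remark}

\section{Market completion by vanilla options}\label{s5}

The following theorem is our main positive result.

\begin{theorem}\label{main}
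Let Assumption \ref{A3} hold, and let the rank condition hold at one point of $]0,T_0[\,\times D$. Then there is a relatively closed Lebesgue-null set $\mathcal N\subset([T_*,T_0[\,\times I)^{d-1}$ such that the $d-1$ Puts with maturities and log-strikes $(T_i,k_i)$ complete the market whenever $(T_i,k_i)_{i=1}^{d-1}\notin\mathcal N$.

More precisely, the Puts can be chosen one at a time. At each step only countably many strikes must be avoided and, for each remaining strike, only countably many maturities.
\end{theorem}

Before proving it, we draw its consequences for the examples.

\begin{corollary}\label{models}
Consider the following two models and conditions:
\begin{itemize}
\item[(a)] the multi-factor Heston model, with the triples $(\kappa_j,\nu_j,\rho_j)$ pairwise distinct;
\item[(b)] the multi-factor Bergomi model with constant $v_0$, with the $\kappa_j$ pairwise distinct.
\end{itemize}
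In each model, if the condition holds then almost every choice of $d-1$ Puts with maturities $T_i\ge T_*$ completes the market. If it fails, no family of European options does.
\end{corollary}

\begin{proof}
Assumption \ref{A3} holds by Proposition \ref{anal}.

(a) If two triples coincide, so do the corresponding $\psi_j$, and Lemma \ref{affine} gives incompleteness. Otherwise choose $\xi\in\,]0,1[$ for which the pairs $(\beta_j,\nu_j)$ are distinct. Since $q<0$, we have $\Delta_j>|\beta_j|$, and the pairs $(\beta_j,\Delta_j)$ are distinct as well. By \eqref{psi}, $\psi_j$ is meromorphic in $\tau$, with poles
\[
 \frac1{\Delta_j}\Big(\log\frac{\Delta_j-\beta_j}{\Delta_j+\beta_j}+i\pi(2m+1)\Big),\qquad m\in\mathbb Z .
\]
Given $h\ne0$, take $j$ with the largest $\Delta_j$ among the indices with $h_j\neq0$. The pole of $\psi_j$ with $m=0$ is not a pole of any other $\psi_l$ with $h_l\ne0$. So $h\cdot\psi\not\equiv0$, and the rank condition holds by Lemma \ref{affine}.

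(b) The law of $X_T$ depends on $y$ only through the function $\tau\mapsto\sum_jy_je^{-\kappa_j\tau}$. If two of the $\kappa_j$ coincide, Lemma \ref{crit}(iii) applies. Otherwise, note that
\[
 E_{t,z}\big[v(t+\tau,Y_{t+\tau})\big]=C(t,\tau)\exp\Big(\sum_jy_je^{-\kappa_j\tau}\Big),
\]
with $C$ smooth and positive. Its Taylor series in $\tau$ is $\sum_m\tau^m\Lc^mv/m!$. By \eqref{c12}, an invisible $h$ makes $\sum_jh_je^{-\kappa_j\tau}$ vanish to infinite order at $\tau=0$. Hence $h=0$.
\end{proof}

\begin{remark}
For $d\ge3$ one cannot expect arbitrary non-affine payoffs to work, as they do for $d=2$. Take the two-factor Heston model with $\kappa_1=\kappa_2$ and $\rho_1\neq\rho_2$. The $y$-gradients of log-contracts of all maturities are parallel to $(1,1)$, so these contracts do not complete the market. Almost every pair of Puts does.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
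Put $\Omega=\,]0,T_*[\,\times D$. We say that $m$ Puts with maturities in $[T_*,T_0[$ are \emph{independent} if their $y$-gradients are linearly independent at some point of $\Omega$. By analyticity they are then linearly independent almost everywhere in $\Omega$. By Lemma \ref{crit}(ii), $d-1$ independent Puts complete the market. Let $\mathcal N$ be the set of parameters for which the $d-1$ Puts are not independent. It is closed by Lemma \ref{crit}(i). By Fubini's theorem, it suffices to prove the statement on choosing the Puts one at a time.

\emph{Step 1.} Suppose we have $m$ independent Puts $P^1,\dots,P^m$, with $0\le m<d-1$. Some $m\times m$ minor of the matrix of their $y$-gradients is not identically zero. Adding one column and taking cofactors, we obtain an analytic vector field $V:\Omega\to\R^{d-1}$ such that
\[
 V\not\equiv0,\qquad V\cdot\nabla_yP^i\equiv0,\quad i=1,\dots,m .
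\]
For $m=0$ we take $V$ constant. By hypothesis, some determinant formed by $d-1$ of the vectors in \eqref{rank} is a non-zero analytic function on $]0,T_0[\,\times D$, hence on $\Omega$. Let $F$ be the product of this determinant and the minor above. Then $F$ is analytic and $F\not\equiv0$. Wherever $F\ne0$, the rank condition holds, $V\neq0$, and the $m$ gradients are linearly independent.

Let $I_0$ be the set of $x_0\in I$ such that $F$ vanishes on all of $\Omega\cap\{x=x_0\}$. We claim that $I_0$ is countable. Cover $\Omega$ with countably many open boxes. Each box contains a segment in the $x$-direction, crossing the box, on which $F$ has only isolated zeros. This proves the claim.

\emph{Step 2.} Let $I_1$ be the set of $k\in I$ such that
\[
 V(t,z)\cdot\nabla_yP(t,z;T,k)=0\qquad\text{for all }(t,z)\in\Omega\text{ and }T\in\,]t,T_0[ .
\]
We show that $I_1$ is countable. Let $x_0\in I\setminus I_0$, and choose $(t,z)\in\Omega$ with $x=x_0$ and $F(t,z)\ne0$. The direction $h=V(t,z)$ is not invisible, so Theorem \ref{exp}(ii) applies. Choose $\zeta_-<0<\zeta_+$ with $R(\zeta_\pm)\neq0$. For all small $\tau>0$,
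\[
 \p_hP\big(t,z;t+\tau,x_0+\zeta_\pm\sqrt\tau\big)\ne0 .
\]
As $\tau$ varies, the log-strikes $x_0+\zeta_\pm\sqrt\tau$ fill a punctured neighborhood of $x_0$, which therefore does not meet $I_1$. So every point of $I_1\setminus I_0$ is isolated in $I_1$, and $I_1$ is countable.

\emph{Step 3.} Let $k\in I\setminus I_1$. The analytic function $(t,z,T)\mapsto V\cdot\nabla_yP(t,z;T,k)$ is not identically zero. So it is non-zero at some point with $F(t,z)\neq0$. For this $(t,z)$ it is a non-zero analytic function of $T\in\,]t,T_0[$, and has countably many zeros. Let $T\in[T_*,T_0[$ be different from these zeros. Then $\nabla_yP(t,z;T,k)$ is not orthogonal to $V(t,z)$, so it is not in the span of the first $m$ gradients. We have obtained $m+1$ independent Puts.
\end{proof}

Analyticity can be dropped altogether if short-dated options are available.

\begin{theorem}\label{roll}
Let the rank condition hold almost everywhere in $]0,T_*[\,\times D$. Then every countable family of Puts whose parameters $(T,k)$ are dense in $]0,T_0[\,\times I$ completes the market.
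\end{theorem}

\begin{proof}
Let the rank condition hold at $(t,z)$, and let $h$ be orthogonal to the $y$-gradients of all the Puts in the family with $T>t$. By Lemma \ref{crit}(i), $\p_hP(t,z;T,k)=0$ for all $T>t$ and $k\in I$. By Theorem \ref{exp}, $h=0$. We conclude by Lemma \ref{crit}(ii).
\end{proof}

The proof of Corollary \ref{models}(b) shows that Theorem \ref{roll} applies to Bergomi models with distinct $\kappa_j$ and any smooth $v_0$.

\section{Redundant factors and unspanned volatility}\label{s6}

A factor that has no influence on the stock cannot be hedged with options on the stock. The following definition excludes this situation.

\begin{definition}
The model is \emph{reducible} if, on some open subset of $]0,T_0[\,\times D$, there are smooth functions $u_1=x,u_2,\dots,u_m$, with $m<d$ and linearly independent $z$-gradients, such that all the $\Lc u_i$ and $\Gamma(u_i,u_j)$ are smooth functions of $(t,u_1,\dots,u_m)$. Otherwise it is \emph{irreducible}.
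\end{definition}

In a reducible model the stock is, locally, a component of an autonomous diffusion of smaller dimension. For $d=2$, irreducibility means that $v$ does not locally reduce to a function of $(t,x)$. This is the situation of Davis and Ob\l\'oj (2008). The natural extension of their result is that $d-1$ options complete the market in every irreducible analytic model. We show that this is true if and only if $d\le3$.

\subsection{The case $d\le3$}

\begin{theorem}\label{three}
If $d\le3$ and the model is irreducible, then the rank condition holds at some point. Hence, under Assumption \ref{A3}, almost every choice of $d-1$ Puts with parameters in $[T_*,T_0[\,\times I$ completes the market.
\end{theorem}

\begin{proof}
If $\nabla_yv\equiv0$, the model is reducible with $m=1$. So $\nabla_yv\neq0$ at some point, and this settles the case $d=2$ because $c_1=qv$.

Let $d=3$, and suppose that the rank condition fails everywhere. Near a point where $\nabla_yv\ne0$, we use coordinates $(t,x,v,w)$ on a box, with $w$ one of $y_1,y_2$. An invisible direction annihilates $v$, so it is proportional to $\p_w$. Therefore no $c_n$ depends on $w$. By \eqref{c12}, neither $\Lc v$ nor $\Gamma(x,v)$ depends on $w$. For any function $G(t,x,v)$ we have
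\begin{align*}
 \Lc G&=G_t+\frac v2(G_{xx}-G_x)+(\Lc v)G_v+\Gamma(x,v)G_{xv}+\frac12\Gamma(v,v)G_{vv},\\
 \Gamma(x,G)&=vG_x+\Gamma(x,v)G_v .
\end{align*}
Taking $G=c_2$ in \eqref{cn}, we obtain
\[
 0=\p_wc_3=\frac12\,\p_w\Gamma(v,v)\,\p_v^2c_2 .
\]
By \eqref{c12}, the coefficient of $\xi^4$ in $\p_v^2c_2$ is $1/2$. So $\Gamma(v,v)$ does not depend on $w$ either. The model is then reducible with $(u_1,u_2)=(x,v)$, a contradiction.
\end{proof}

\subsection{The case $d\ge4$}

\begin{theorem}\label{four}
For every $d\ge4$ there is a time-homogeneous model satisfying Assumptions \ref{A1}, \ref{A2} and \ref{A3}, with $E=D$, such that:
\begin{itemize}
\item[(i)] the model is irreducible, and the filtration of $S$ coincides with that of $Z$;
\item[(ii)] all European option prices are those of a two-factor Heston model;
\item[(iii)] no family of European options completes the market.
\end{itemize}
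\end{theorem}

\begin{proof}
\emph{Step 1: a relation between Riccati solutions.} Take the two-factor Heston model with $\alpha_j=\nu_j=1$, $\kappa_j=0$, $\rho_1=-\frac12$ and $\rho_2=\frac12$. Its generator is
\[
 \A^0=\frac{y_1+y_2}2(\p_x^2-\p_x)+\frac12(y_2\p_{xy_2}-y_1\p_{xy_1})+\sum_{j=1}^2\Big(\frac{y_j}2\p_{y_j}^2+\p_{y_j}\Big),
\]
and \eqref{ric} reads
\[
 \p_\tau\psi_1=q-\frac\xi2\psi_1+\frac{\psi_1^2}2,\qquad\p_\tau\psi_2=q+\frac\xi2\psi_2+\frac{\psi_2^2}2 .
\]
Put $\Theta=(\xi-1)(\psi_2-\psi_1)-\psi_1\psi_2$. Using $\xi(\xi-1)/2=q$, we compute
\[
 \p_\tau\Theta=(\psi_1+\psi_2)\Big(q+\frac{(\xi-1)(\psi_2-\psi_1)}2\Big)-(\psi_1+\psi_2)\Big(q+\frac{\psi_1\psi_2}2\Big)=\frac{\psi_1+\psi_2}2\,\Theta .
\]
Since $\Theta=0$ at $\tau=0$, we have $\Theta\equiv0$. Thus the function $\Phi$ in \eqref{aff} satisfies
\begin{equation}\label{B}
 \mathcal B\Phi=0,\qquad\mathcal B:=(\p_x-1)(\p_{y_2}-\p_{y_1})-\p_{y_1y_2}.
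\end{equation}

\emph{Step 2: the model.} We add factors $w=(w_1,\dots,w_{d-3})$. On $D=\R\times\,]0,\infty[^2\times\R^{d-3}$ we define
\[
 \A=\A^0+\varepsilon\,\mathcal B+\frac12\sum_{i=1}^{d-3}\gamma_i\,\p_{w_i}^2,\qquad
 \varepsilon=\frac{y_1y_2}{8(y_1+y_2)}\tanh w_1 ,
\]
where $\gamma_i=2+\tanh w_{i+1}$ for $i<d-3$ and $\gamma_{d-3}=1$. The coefficients are analytic. We still have $v=y_1+y_2$ and $\mu_1=-v/2$.

Let $\underline y=\min(y_1,y_2)$, so that $|\varepsilon|\le\underline y/8$. In the variables $(x,y_1,y_2)$, the quadratic form of $a$ at $(p_0,p_1,p_2)$ is
\[
 y_1(p_0^2-p_0p_1+p_1^2)+y_2(p_0^2+p_0p_2+p_2^2)+2\varepsilon(p_0p_2-p_0p_1-p_1p_2)\ \ge\ \Big(\frac{\underline y}2-2|\varepsilon|\Big)|p|^2\ \ge\ \frac{\underline y}4|p|^2 .
\]
So $a$ is positive definite on $D$. Moreover,
\[
 \A\sum_{j=1}^2(y_j-\log y_j)=2-\frac{1/2+\varepsilon}{y_1}-\frac{1/2-\varepsilon}{y_2}\le\frac94 .
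\]
Hence $(Y^1,Y^2)$ does not leave $]0,\infty[^2$ in finite time. The other components do not explode, because their coefficients are bounded while $(Y^1,Y^2)$ stays in a compact set. Assumptions \ref{A1} and \ref{A2} follow.

\emph{Step 3: prices.} The function $\Phi$ does not depend on $w$, so \eqref{B} gives $\p_\tau\Phi=\A\Phi$. For imaginary $\xi$ we have $|\Phi|\le1$, because $\Phi$ is a characteristic function of the Heston model. By It\^o's formula, $\Phi$ is also the characteristic function of $X_T$ in the new model. This proves (ii). Assumption \ref{A3} then follows from Proposition \ref{anal}. Statement (iii) follows from Lemma \ref{crit}(iii), with $h$ the direction of $w_1$.

\emph{Step 4: all the factors are observed.} We have
\begin{equation}\label{obs}
 \Gamma(x,x)=v=y_1+y_2,\qquad\Gamma(x,v)=\frac{y_2-y_1}2,\qquad\Gamma(v,v)=v-2\varepsilon,\qquad\Gamma(w_i,w_i)=\gamma_i .
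\end{equation}
These identities determine successively $(y_1,y_2)$, $w_1$, $w_2,\dots,w_{d-3}$. Along a path, their left-hand sides are the continuous time derivatives of quadratic covariations of processes that have already been recovered. So $Z$ is adapted to the filtration of $S$.

Finally, suppose that the model were reducible. The class of smooth functions of $(t,u_1,\dots,u_m)$ contains $x$ and is stable under $\Gamma$. By \eqref{obs} it would contain all $d$ coordinates, which is impossible for $m<d$.
\end{proof}

Such examples are exceptional, in the following sense.

\begin{proposition}
Let $\nabla_yv(t_0,z_0)\ne0$. Add $\Lambda(y-y_0)$ to the drift of the factors, where $\Lambda$ is a square matrix of order $d-1$. Then the new coefficients satisfy the rank condition at $(t_0,z_0)$ for all $\Lambda$ outside a proper algebraic set.
\end{proposition}

\begin{proof}
Let $\Lc_\Lambda$ be the new operator. The vector $\nabla_y\Lc_\Lambda^mv(t_0,z_0)$ is a polynomial in $\Lambda$ of degree at most $m$. Its homogeneous part of degree $m$ is $(\Lambda^\top)^m\nabla_yv(t_0,z_0)$. Consider the determinant of these vectors for $m=0,\dots,d-2$. Its leading homogeneous part is non-zero at every $\Lambda$ for which $\nabla_yv(t_0,z_0)$ is a cyclic vector of $\Lambda^\top$. So the determinant is a non-zero polynomial, and we conclude by \eqref{c12}.
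\end{proof}

\appendix
\section{Proof of Proposition \ref{anal}}

The models are time-homogeneous with analytic coefficients, and $P=e^k-U$, where
\[
 U(\tau,z)=E_{0,z}\big[\min(S_\tau,e^k)\big].
\]
It suffices to show that $\tau\mapsto U(\tau,\cdot)\in L^2_{\rm loc}(D)$ extends holomorphically near each $\tau_0>0$. Indeed, the extension still satisfies $\p_\tau U=\A U$ in the sense of distributions. With $\tau=\tau_1+i\tau_2$, it then solves the elliptic equation
\[
 \big(\p_{\tau_1}^2+\p_{\tau_2}^2+\A-\p_{\tau_1}\big)U=0 .
\]
So it is jointly analytic, by the analytic regularity of elliptic equations (H\"ormander (1983), Theorem 8.6.1).

\medskip\noindent\emph{Heston models.} With $\xi=\frac12+i\eta$ we have
\[
 U(\tau,z)=\frac1{2\pi}\int_\R\frac{e^{(1-\xi)k}\,\Phi(\tau,z;\xi)}{\eta^2+1/4}\,d\eta .
\]
It is enough to extend $\Phi$ holomorphically to a disc around $\tau_0$, with a bound that is uniform in $\eta$ and locally uniform in $z$. For $\eta$ in a bounded set this follows by compactness, since the solutions of \eqref{ric} exist for all real $\tau\ge0$.

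For large $|\eta|$, drop the index $j$ and put $\psi^\infty=2q/(\beta+\Delta)$ and $\chi=(\beta-\Delta)/(\beta+\Delta)$. Then
\[
 \psi=\psi^\infty\frac{1-e^{-\Delta\tau}}{1-\chi e^{-\Delta\tau}},\qquad
 \int_0^\tau\psi=\psi^\infty\tau-\frac2{\nu^2}\log\frac{1-\chi e^{-\Delta\tau}}{1-\chi},
\]
where the branch of the logarithm does not affect $|\Phi|$. As $|\eta|\to\infty$,
\[
 \Delta=\nu\sqrt{1-\rho^2}\,|\eta|+O(1),\qquad\psi^\infty=-\frac{\sqrt{1-\rho^2}\,|\eta|+i\rho\eta}\nu+O(1).
\]
Moreover, $\chi$ is bounded and $1-\chi=2\Delta/(\beta+\Delta)$ stays away from zero. On a small disc around $\tau_0$, the term $e^{-\Delta\tau}$ tends to zero exponentially fast, and both $\operatorname{Re}\psi$ and $\operatorname{Re}(\tau\psi^\infty)$ are bounded from above. This gives the extension and the bound.

\medskip\noindent\emph{A general criterion.} Suppose that $E=D=\R\times O$ and that
\[
 \A=\frac{v(y)}2(\p_x^2-\p_x)+\gamma(y)\cdot\nabla_y\p_x+\frac1m\operatorname{div}_y(mK\nabla_y).
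\]
Here $m$ is a smooth positive probability density on $O$, and $K(y)$ is a matrix. Let $c=K+K^\top$ be the covariance matrix of the factors. Suppose that, for some constants $C$ and $\bar\rho<1$ and all real vectors $p,p'$,
\begin{equation}\label{sector}
 |Kp\cdot p'|^2\le C\,(cp\cdot p)(cp'\cdot p'),\qquad|\gamma\cdot p|^2\le\bar\rho^{\,2}\,v\,(cp\cdot p).
\end{equation}
We show that $U$ has the required extension. The quadratic form of $-e^{-x/2}\A\,e^{x/2}$ on $L^2(m\,dx\,dy)$ is
\[
 \mathfrak a(f)=\int\Big[\frac v2\Big(|f_x|^2+\frac{|f|^2}4\Big)+K\nabla_yf\cdot\nabla_y\bar f+(\gamma\cdot\nabla_yf)\Big(\bar f_x-\frac{\bar f}2\Big)\Big]m\,dx\,dy,
\]
for complex $f\in C_0^\infty(D)$. Set
\[
 \mathcal E(f)=\frac12\int\Big[v\Big(|f_x|^2+\frac{|f|^2}4\Big)+c\nabla_yf\cdot\nabla_y\bar f\Big]m\,dx\,dy .
\]
Since $v$ does not depend on $x$, we have $\int v|f_x-f/2|^2m=\int v(|f_x|^2+|f|^2/4)m$. By \eqref{sector}, the integral of the last term of $\mathfrak a$ is at most $\bar\rho\,\mathcal E(f)$ in modulus. Therefore
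\[
 \operatorname{Re}\mathfrak a(f)\ge(1-\bar\rho)\mathcal E(f),\qquad|\mathfrak a(f)|\le C'\mathcal E(f).
\]
Let $D_n$ be smooth bounded domains, compactly contained in $D$ and increasing to $D$. The Dirichlet semigroups of $\mathfrak a$ on $D_n$ are holomorphic and contractive in a sector that does not depend on $n$ (Ouhabaz (2005), Chapter 1). We apply them to $e^{-x/2}\min(e^x,e^k)$, which belongs to $L^2(m\,dx\,dy)$. For real $\tau$ the result is $e^{-x/2}U_n$, where $U_n$ is defined as $U$ for the process killed on leaving $D_n$. Since $U_n\uparrow U$, Vitali's theorem gives the holomorphic extension of $U$.

\medskip\noindent\emph{Bergomi models with constant $v_0$.} Let $m$ be the invariant Gaussian density of $Y$, with covariance matrix $Q$, and take $K=Q\operatorname{diag}(\kappa_j)$. Then the generator of $Y$ has the form above. The first inequality in \eqref{sector} holds because $K$ and $c$ are constant and $c$ is positive definite. The second holds because the correlation matrix is positive definite. \qed

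\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alziary, B. and P. Tak\'a\v c (2018). On the Heston model with stochastic volatility: analytic solutions and complete markets. \emph{Electron. J. Differential Equations}; arXiv:1711.04536.
\item Anderson, R. M. and R. C. Raimondo (2008). Equilibrium in continuous-time financial markets: endogenously dynamically complete markets. \emph{Econometrica} 76, 841--907.
\item Bergomi, L. (2016). \emph{Stochastic Volatility Modeling}. Chapman \& Hall/CRC.
\item Christoffersen, P., S. Heston and K. Jacobs (2009). The shape and term structure of the index option smirk: why multifactor stochastic volatility models work so well. \emph{Management Sci.} 55, 1914--1932.
\item Collin-Dufresne, P. and R. S. Goldstein (2002). Do bonds span the fixed income markets? Theory and evidence for unspanned stochastic volatility. \emph{J. Finance} 57, 1685--1730.
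\item Davis, M. H. A. (2004). Complete-market models of stochastic volatility. \emph{Proc. R. Soc. Lond. A} 460, 11--26.
\item Davis, M. and J. Ob\l\'oj (2008). Market completion using options. \emph{Banach Center Publ.} 83, 49--60; arXiv:0710.2792.
\item Filipovi\'c, D., M. Larsson and F. Statti (2019). Unspanned stochastic volatility in the multifactor CIR model. \emph{Math. Finance} 29, 827--836.
\item Hermann, R. and A. J. Krener (1977). Nonlinear controllability and observability. \emph{IEEE Trans. Automat. Control} 22, 728--740.
\item H\"ormander, L. (1983). \emph{The Analysis of Linear Partial Differential Operators I}. Springer.
\item Hugonnier, J., S. Malamud and E. Trubowitz (2012). Endogenous completeness of diffusion driven equilibrium markets. \emph{Econometrica} 80, 1249--1270.
\item Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
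\item Kramkov, D. and S. Predoiu (2014). Integral representation of martingales motivated by the problem of endogenous completeness in financial economics. \emph{Stochastic Process. Appl.} 124, 81--100.
\item Krylov, N. V. (1980). \emph{Controlled Diffusion Processes}. Springer.
\item Krylov, N. V. (2008). \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. American Mathematical Society.
\item Lorig, M., S. Pagliarani and A. Pascucci (2017). Explicit implied volatilities for multifactor local-stochastic volatility models. \emph{Math. Finance} 27, 926--960.
\item Ouhabaz, E. M. (2005). \emph{Analysis of Heat Equations on Domains}. Princeton University Press.
\item Pagliarani, S. and A. Pascucci (2017). The exact Taylor formula of the implied volatility. \emph{Finance Stoch.} 21, 661--718.
\item Riedel, F. and F. Herzberg (2013). Existence of financial equilibria in continuous time with potentially complete markets. \emph{J. Math. Econom.} 49, 398--404.
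\item Romano, M. and N. Touzi (1997). Contingent claims and market completeness in a stochastic volatility model. \emph{Math. Finance} 7, 399--412.
\item Schwarz, D. C. (2017). Market completion with derivative securities. \emph{Finance Stoch.} 21, 263--284; arXiv:1506.00188.
\end{list}}

\end{document}
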